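\documentclass[12pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{titlesec}
\usepackage{hyperref}
\titleformat{\subsubsection}[runin]{\normalfont\bfseries}{\thesubsubsection}{1em}{}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\GG}{\mathbb G}
\newcommand{\PP}{\mathbb P}
\renewcommand{\AA}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cJ}{\mathcal J}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fH}{\mathfrak H}
\newcommand{\MLW}{\mathfrak M^m_{\mathrm{LW}}}
\newcommand{\MSWS}{\mathfrak M^m_{\mathrm{SWS}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hilb}{Hilb}

\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
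\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\Large\textbf{A SINGLE GIT QUOTIENT FOR HILBERT SCHEMES OF POINTS ON SEMISTABLE DEGENERATIONS}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract.} We give a short proof of Tschanz's theorem that the stacks of Li--Wu stable and of SWS stable length $m$ subschemes on expansions of a semistable family of surfaces are isomorphic, Deligne--Mumford and proper. We show that both are the quotient of the stable locus of one linearised line bundle on $\Hilb^m(X[2m]/C[2m])$, for which every semistable point is stable. No limits of families need to be constructed or compared, and the coarse moduli space is seen to be projective over the base.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

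When a family of surfaces acquires normal crossings, its relative Hilbert scheme of points becomes badly singular. Expanded degenerations repair this by inserting new components into the special fibre, so that the points can stay away from the singular locus. One must then show that the resulting moduli stack is proper. For degenerations with triple points, Tschanz \cite{CT} found an explicit class of expansions for which this is so. Our purpose is to deduce that theorem from one computation in Geometric Invariant Theory (GIT).

\subsection{Basic setup}

We work over an algebraically closed field $k$ of characteristic zero and fix $m\geq 1$. As in \cite{CT}, we are given a projective family of surfaces $X\to C=\Spec k[t]$ with smooth total space. It is smooth over $C^\circ\coloneqq C\setminus\{0\}$, and its special fibre is a simple normal crossing divisor $Y_1+Y_2+Y_3$. The $Y_i$ are smooth, and we do not need them to be connected. Thus $X$ is covered by \emph{charts}: open sets $V$ with an \'etale map $(x,y,z)\colon V\to\AA^3$ such that $xyz=t$ and $x,y,z$ are equations for $Y_1,Y_2,Y_3$.

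From this one builds families $X[n]\to C[n]=\AA^{n+1}$ with an action of $\GG_m^n$, which glue to a family $\fX\to\fC$ over Li's stack of expansions. Consider a length $m$ subscheme supported in the smooth locus of a fibre. It is \emph{Li--Wu (LW) stable} if its stabiliser is finite. It is \emph{smoothly supported weakly strictly (SWS) stable} if it can be represented by a point of some $\Hilb^m(X[n]/C[n])$ which is GIT stable for some linearised ample line bundle. These conditions define stacks $\MLW$ and $\MSWS$. Full definitions are recalled in Sections \ref{sec:expanded} and \ref{sec:stack}.

\subsection{Previous work in this area}

Expanded degenerations are due to Li \cite{Li}. When there are no triple points, Li and Wu \cite{LW} proved properness of the stack of stable subschemes by the valuative criterion. Gulbrandsen, Halle and Hulek \cite{GHH} gave a second proof for subschemes of length $m$, by identifying this stack with a GIT quotient stack of $\Hilb^m(X[m]/C[m])$. Theirs is the argument closest to ours. We take from it the overall strategy, the determinant line bundles, and the splitting of their weights into a bounded and a combinatorial part.

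\medskip
For arbitrary simple normal crossings, Maulik and Ranganathan \cite{MR} obtain proper stacks by logarithmic methods, after auxiliary polyhedral choices. The explicit model of \cite{CT} is generalised in \cite{CT2} and applied to hyperk\"ahler degenerations in \cite{ST}. In \cite{CT}, existence and uniqueness of limits are proved separately, with a further tropical argument for families whose generic fibre is already expanded. The GIT analysis there chooses a linearisation adapted to each subscheme, and the two stacks are compared afterwards.

\subsection{Main results}

The following statement combines Theorems 1.3.1 and 1.3.2 of \cite{CT}.

\begin{theorem}[Tschanz]\label{thm:main}
The stacks $\MLW$ and $\MSWS$ are isomorphic, Deligne--Mumford and proper over $C$.
\end{theorem}

We derive it from a more precise result.

\begin{theorem}\label{thm:git}
There is a $\GG_m^{2m}$-linearised ample line bundle on $H=\Hilb^m(X[2m]/C[2m])$ for which $H^{ss}=H^s$ and
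\[
[H^s/\GG_m^{2m}]\cong\MLW=\MSWS .
\]
In particular, the coarse moduli space is projective over $C$.
\end{theorem}

So one stability condition is enough, contrary to what is suggested in \cite[Sections 1.3 and 5.1]{CT}.

\subsubsection*{Counting each point twice.}
The equation $t=xyz$ can be read as a double point in two ways, $t=x\cdot yz$ and $t=xz\cdot y$. Each reading assigns to a point of an expanded fibre a position along a chain, which we call a \emph{mark}. A subscheme of length $m$ has $2m$ marks, and LW stability depends only on where they lie. We take $n=2m$ and choose the linearisation so that the $i$-th factor of the torus forces the $i$-th mark from the left into the $i$-th position. Every LW stable subscheme has exactly one such presentation, up to the torus action.

The marks correspond to the $2m$ valuations which are put in order in the proof of \cite[Proposition 6.1.2]{CT}, and the value $n=2m$ also appears in \cite{ST}. What we add is that one linearisation carries out this ordering. From \cite{CT} we use only definitions, and we do not use the theorems of \cite{GHH}.

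\subsection{Organisation}

Section \ref{sec:background} states the general facts from GIT that we need. Section \ref{sec:expanded} introduces marks and uses them to describe smooth points and stabilisers. We find the stable locus in Section \ref{sec:git}, recall the stacks in Section \ref{sec:stack}, and prove both theorems in Section \ref{sec:canonical}.

\section{Background on GIT}\label{sec:background}

Points are taken with values in $k$. All constructions and constants below are compatible with algebraically closed extensions of $k$, so our statements about points hold for all geometric points.

\subsection{Hilbert--Mumford criterion}

Let $H\to\Spec A$ be a projective morphism of finite type $k$-schemes, equivariant for a torus $G$. Given a point $h\in H$ and a one-parameter subgroup $\lambda$, the limit $h_0=\lim_{\theta\to0}\lambda(\theta)h$ exists exactly when the corresponding limit exists in $\Spec A$. In that case, for any linearised line bundle $\cM$, the integer $\mu=\mu^{\cM}(h,\lambda)$ is defined by
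\[
\lambda(\theta)^*\sigma=\theta^{-\mu}\sigma\quad\text{at }h_0,
\]
where $\sigma$ is a local generator of $\cM$. It is additive in $\cM$. Stable points are always required to have finite stabiliser.

\begin{theorem}\label{thm:HM}
Suppose that $\cM$ is ample.
\begin{enumerate}
\item A point $h$ is semistable (resp.\ stable) if and only if $\mu^{\cM}(h,\lambda)\geq0$ (resp.\ $>0$) for all nontrivial $\lambda$ for which the limit exists.
\item If $H^{ss}=H^s$, then $[H^s/G]$ is a Deligne--Mumford stack, proper over $\Spec A^G$, whose coarse moduli space $H^s/G$ is projective over $\Spec A^G$.
\end{enumerate}
\end{theorem}

Part 1 and the projectivity of the quotient are the relative forms of Mumford's theorems, proved in \cite{HM}; see in particular Corollary 1.1 there. The action on $H^s$ is proper by \cite[Corollary 2.5]{MFK}. Hence $[H^s/G]$ has finite diagonal, so it is Deligne--Mumford in characteristic zero and is proper over its coarse space \cite{KM}.

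\section{The expanded construction}\label{sec:expanded}

\subsection{The blow-ups}

Let $C[n]=\Spec k[t_1,\dots,t_{n+1}]$ and put $T_i\coloneqq t_1\cdots t_i$, with $T_0=1$. We map $C[n]$ to $C$ by $t=T_{n+1}$. The scheme $X[n]$ is the blow-up of $X\times_C C[n]$ in the product of the ideal sheaves given on charts by
\[
\langle x,T_i\rangle,\qquad\langle y,t/T_i\rangle\qquad(1\leq i\leq n).
\]
This is the family of \cite[Section 3.1]{CT}, with the centres written as in \cite[Section 3.1]{CT2}. Since $xz\,\langle y,t/T_i\rangle=(t/T_i)\,\langle xz,T_i\rangle$, and invertible factors do not affect a blow-up, $X[n]$ is also the blow-up of
\[
\cJ\coloneqq\prod_{i=1}^n\langle x,T_i\rangle\langle xz,T_i\rangle .
\]
Over a chart $V$, it is therefore the closure of the locus $t\neq0$ in $(V\times_C C[n])\times(\PP^1)^{2n}$, embedded by
\[
u_i\coloneqq x/T_i,\qquad v_i\coloneqq xz/T_i\qquad(1\leq i\leq n).
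\]
In the coordinates of \cite{CT}, these are $x_0^{(i)}/x_1^{(i)}$ and $y_1^{(n+1-i)}/y_0^{(n+1-i)}$. We use the same formulas for $i=0$ and $i=n+1$, so that $u_0=x$, $v_0=xz$, $u_{n+1}=1/(yz)$ and $v_{n+1}=1/y$.

\subsubsection*{The group action.}
For $\tau\in G_n\coloneqq\GG_m^n$, set $\tau_0=\tau_{n+1}=1$. The group $G_n$ acts trivially on $X$ and by $t_i\mapsto\tau_{i-1}\tau_i^{-1}t_i$ on $C[n]$. The action lifts to $X[n]$, and
\[
T_i\mapsto\tau_i^{-1}T_i,\qquad u_i\mapsto\tau_iu_i,\qquad v_i\mapsto\tau_iv_i .
\]

\subsection{Blocks and marks}

Fix a point $q\in C[n]$. Cut the sequence $0,1,\dots,n+1$ between $i-1$ and $i$ whenever $t_i(q)=0$. We call the pieces \emph{blocks}. A block is \emph{inner} if it contains neither $0$ nor $n+1$. The stabiliser of $q$ consists of those $\tau$ which are constant on blocks, so it has one factor $\GG_m$ for each inner block.

\begin{definition}
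The two \emph{marks} of a point $P$ of the fibre $X[n]_q$ are the sequences $(u_i(P))_{i=0}^{n+1}$ and $(v_i(P))_{i=0}^{n+1}$ in $\PP^1$. The marks of a length $m$ subscheme $Z\subset X[n]_q$ are the $2m$ marks of its points, each point being counted with its multiplicity in $Z$.
\end{definition}

A change of chart only multiplies a mark by a nonzero constant. Every mark $w$ satisfies $w_0\neq\infty$, $w_{n+1}\neq0$ and the homogeneous form of the equation $w_{i-1}=t_iw_i$. When $t_i(q)=0$, this equation says that $w_{i-1}=0$ or $w_i=\infty$. It follows that
\[
w=(0,\dots,0,*,\dots,*,\infty,\dots,\infty),\qquad *\in k^*,
\]
where some of the three runs may be empty, and that there are two possibilities. Either the entries $*$ fill exactly one block, and we say that $w$ \emph{lies on} that block. Or there are no such entries, and $w$ jumps from $0$ to $\infty$ at a cut; we then regard $w$ as lying between the two adjacent blocks. In both cases, $w_i=\infty$ exactly when $w$ lies to the left of the block containing $i$, and $w_i=0$ exactly when it lies to the right.

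\begin{lemma}\label{lem:LW}
A finite subscheme $Z\subset X[n]_q$ is supported in the smooth locus of $X[n]_q$ if and only if each of its marks lies on a block. In that case, its stabiliser in $G_n$ is finite if and only if every inner block carries a mark.
\end{lemma}

\begin{proof}
We use coordinates modelled on \cite[Lemma 1.2]{Li}. Blowing up commutes with \'etale base change, so for the first claim we may work over $V=\AA^3$. Let $P\in X[n]_q$. Take the least $i\geq1$ with $u_i(P)\neq0$, and then the least $j\geq i$ with $v_j(P)\neq0$. As $v_{i-1}=zu_{i-1}$, the point $P$ lies in the open set $W$ on which
\[
a=u_{i-1},\qquad b=1/u_i,\qquad c=v_{j-1},\qquad d=1/v_j
\]
are finite. On $W$ we have $t_i=ab$, $t_j=cd$ and
\[
u_h=aT_{i-1}/T_h\quad(h<i),\qquad 1/u_h=bT_h/T_i\quad(h\geq i),
\]
with the analogous formulas for $v_h$ in terms of $c$ and $d$. Recall that $x=u_0$ and $y=1/v_{n+1}$. Hence $W$ is affine, and its coordinate ring is generated by $a,b,c,d,z$ and the $t_h$ with $h\neq i,j$. If $i<j$, we can discard $z=bv_i=bcT_{j-1}/T_i$. If $i=j$, we can discard $b=zd$ and $c=az$. Either way $n+3=\dim W$ generators remain, so they identify $W$ with $\AA^{n+3}$. The fibre over $q$ is thus
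\[
\{ab=t_i(q),\ cd=t_j(q)\}\subset\AA^4\qquad\text{or}\qquad\{azd=t_i(q)\}\subset\AA^3 .
\]
In both cases it is singular precisely where $a=b=0$ or $c=d=0$, that is, where one of the two marks lies on no block.

\medskip
Now suppose that all marks of $Z$ lie on blocks. The identity component of the stabiliser of $Z$ fixes each point of the support. Its elements therefore have $\tau_h=1$ whenever the block of $h$ carries a mark. So it is trivial if every inner block carries a mark.

Conversely, let $\Gamma\cong\GG_m$ be the factor belonging to an inner block with no mark, and let $P\in Z$. One of $a,b$ is nonzero at $P$, and it is $\Gamma$-invariant because its index lies in a block carrying a mark. The product $ab$ is constant on the fibre, so both $a$ and $b$ are $\Gamma$-invariant on the fibre near $P$. The same holds for $c$ and $d$, and $\Gamma$ acts trivially on $X$. Hence $\Gamma$ acts trivially on a neighbourhood of $Z$ in $X[n]_q$, and so stabilises $Z$.
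\end{proof}

\section{GIT stability}\label{sec:git}

In this section $n=2m$, $G=G_n$ and $H=\Hilb^m(X[n]/C[n])$. A point $Z\in H$ has exactly $n$ marks, which we list from left to right, breaking ties arbitrarily.

\subsection{Bounded and combinatorial weights}

\begin{definition}
We call $Z\in H$ \emph{sorted} if, for each $1\leq i\leq n$, its $i$-th mark lies on the block containing $i$.
\end{definition}

Let $\alpha_i$ be the number of marks of $Z$ with $w_i=\infty$, and $\beta_i$ the number with $w_i\neq0$. These numbers are constant on blocks, with $\alpha_0=0$ and $\beta_{n+1}=n$. The marks on the block containing $i$ are those numbered $\alpha_i+1,\dots,\beta_i$. So $Z$ is sorted if and only if
\begin{equation}\label{eq:sorted}
\alpha_i<i\leq\beta_i\qquad\text{for all }1\leq i\leq n .
\end{equation}

\subsubsection*{The linearisation.}
The invertible ideal $\cJ\cdot\cO_{X[n]}$ is $G$-invariant, hence linearised, and it is relatively ample for the blow-up. Tensoring it with the pullback of a sufficiently ample line bundle on $X$, trivially linearised, gives a linearised ample line bundle $\cL$ on $X[n]$. Let $p_1$ and $p_2$ be the projections of the universal subscheme to $H$ and $X[n]$, and put
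\[
\cM_l\coloneqq\det p_{1*}p_2^*\cL^{\otimes l}\qquad(l\geq0).
\]
For $l\gg0$ this is ample, by Grothendieck's embedding of $H$ in a Grassmannian.

For $s\in\ZZ^n$, write $\lambda_s(\theta)=(\theta^{s_1},\dots,\theta^{s_n})$ and $|s|=\sum_i|s_i|$. We define $\cM$ to be $\cM_{2l}$, with its linearisation twisted by the character of $G$ which subtracts
\[
l\sum_{i=1}^n(2n-2i+1)s_i
\]
from $\mu(\,\cdot\,,\lambda_s)$.

\begin{lemma}\label{lem:weight}
There is a constant $N$, independent of $l$, $Z$ and $s$, such that whenever the limit of $Z$ under $\lambda_s$ exists,
\[
\Bigl|\,\mu^{\cM}(Z,\lambda_s)-l\sum_{i=1}^n(2i-1-2\gamma_i)s_i\,\Bigr|\leq N|s|,
\qquad\text{where }\gamma_i=\begin{cases}\alpha_i&\text{if }s_i\geq0,\\ \beta_i&\text{if }s_i<0.\end{cases}
\]
\end{lemma}

\begin{proof}
Let $\sum m_P[P]$ be the cycle of $Z$. The limit $Z_0$ has cycle $\sum m_P[P_0]$, where $P_0$ is the limit of $P$. Filtering $\cO_{Z_0}$ by the powers of its radical gives a $\lambda_s$-equivariant isomorphism
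\[
\det H^0(\cL^{\otimes2l}|_{Z_0})\cong\det H^0(\cO_{Z_0})\otimes\bigotimes_P(\cL|_{P_0})^{\otimes2lm_P}.
\]
Therefore
\[
\mu^{\cM_{2l}}(Z,\lambda_s)=\mu^{\cM_0}(Z,\lambda_s)+2l\sum_Pm_P\,\mu^{\cL}(P,\lambda_s).
\]
To bound the first term, write $\cM_0$ as the ratio of two globally generated linearised line bundles. Each is generated by finitely many $G$-eigensections, one of which is nonzero at $Z_0$. So $\mu^{\cM_0}(Z,\lambda_s)$ is the value at $s$ of a linear form from a fixed finite set, and its absolute value is at most $N|s|$ for a suitable $N$.

For the second term, the factor $\langle x,T_i\rangle$ of $\cJ$ is generated at $P_0$ by the invariant function $x$ if $u_i(P_0)=\infty$, and by $T_i$ otherwise. It contributes $0$ to $\mu^{\cL}(P,\lambda_s)$ in the first case and $s_i$ in the second. The same holds for $\langle xz,T_i\rangle$ and $v_i$. If $s_i\neq0$, exactly $\gamma_i$ of the $n$ marks satisfy $\lim_{\theta\to0}\theta^{s_i}w_i=\infty$. Hence
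\[
\sum_Pm_P\,\mu^{\cL}(P,\lambda_s)=\sum_{i=1}^n(n-\gamma_i)s_i ,
\]
and twisting by the character gives the result.
\end{proof}

\subsection{Semistable locus}

Fix $l>N$ such that $\cM$ is ample.

\begin{proposition}\label{prop:stable}
With respect to $\cM$, a sorted subscheme is stable and any other subscheme is unstable. In particular $H^{ss}=H^s$.
\end{proposition}

\begin{proof}
We apply Theorem \ref{thm:HM}(1) and Lemma \ref{lem:weight}. If \eqref{eq:sorted} holds, then $(2i-1-2\gamma_i)s_i\geq|s_i|$ for all $i$. So $\mu^{\cM}(Z,\lambda_s)\geq(l-N)|s|$ whenever the limit exists, and $Z$ is stable.

Suppose that $\alpha_i\geq i$ for some $1\leq i\leq n$, and take the least such $i$. Then $\alpha_{i-1}\leq i-1<\alpha_i$, so $t_i=0$ at $Z$. Let $s=e_i$ be the $i$-th basis vector. The only coordinate of $C[n]$ which $\lambda_s$ scales by a negative power of $\theta$ is $t_i$, so the limit exists. We get $\mu^{\cM}(Z,\lambda_s)\leq N-l<0$.

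Suppose instead that $\beta_i<i$ for some $1\leq i\leq n$, and take the greatest such $i$. Then $\beta_{i+1}\geq i>\beta_i$, so $t_{i+1}=0$ at $Z$. Now the limit exists for $s=-e_i$, and again $\mu^{\cM}(Z,\lambda_s)\leq N-l<0$.
\end{proof}

\section{Stack perspective}\label{sec:stack}

\subsection{Expanded construction for stacks}

Here $n$ is again arbitrary. For a nonempty set $I\subset\{1,\dots,n+1\}$ with $r+1$ elements, let $\iota_I\colon C[r]\to C[n]$ place the coordinates, in order, in the positions $I$ and put $1$ elsewhere. It pulls $T_i$ back to $T_{\rho(i)}$, where $\rho(i)=|I\cap\{1,\dots,i\}|$.

The torus action identifies the open set $\{t_i\neq0\text{ for }i\notin I\}$ with $C[r]\times\GG_m^{n-r}$. Over this set, the centres defining $X[n]$ are those defining $X[r]$, up to repetitions and invertible ideals. We obtain an open immersion
\[
\iota_I\colon[C[r]/G_r]\longrightarrow[C[n]/G_n]
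\]
and an isomorphism $X[r]\cong\iota_I^*X[n]$, under which a mark $(w_j)_j$ becomes $(w_{\rho(i)})_i$.

The stack $\fC$ is obtained by gluing the stacks $[C[n]/G_n]$ along all the $\iota_I$, and the families $X[n]$ glue to $\fX\to\fC$. In \cite[Section 5.2]{CT} these identifications are generated by the standard embeddings, for which $I=\{1,\dots,r+1\}$, and the maps $\tilde\tau_{I,I'}$, which induce $\iota_I\circ\iota_{I'}^{-1}$.

\subsubsection*{Minimal forms.}
Concretely, let $S$ be a local $C$-scheme whose closed point lies over $0$. An object of $[C[n]/G_n]$ over $S$ factors uniquely through $\iota_I$, where $I$ indexes the coordinates vanishing at the closed point. Call the resulting object of $[C[r]/G_r]$ its \emph{minimal form}. The gluing identifies each object with its minimal form, and no gluing map changes a minimal form. So the isomorphisms between two objects in $\fC$ are the isomorphisms between their minimal forms.

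\medskip
The stack $\fC$ is Li's algebraic stack of expansions; see \cite[Section 2]{LW} and \cite[Section 6]{ACFW}. We need only the following standard property.

\begin{lemma}\label{lem:etale}
The map $\phi\colon[C[n]/G_n]\to\fC$ is representable and \'etale, and is an isomorphism over $C^\circ$. Every point of $\fC$ over $0$ is the image of the origin of some $C[r]$. Its fibre under $\phi$ consists of one point $\iota_I(0)$ for each $I$ with $|I|=r+1$.
\end{lemma}

\begin{proof}
Over $C^\circ$, all the stacks being glued are equal to $C^\circ$. Over a local scheme as above, an object whose minimal form has $r+1$ coordinates has one lift along $\phi$ for each $I$ with $|I|=r+1$, unique up to unique isomorphism. This gives the fibres. It also shows that, for any scheme $S\to\fC$, a lift at a point of $S$ extends to a Zariski neighbourhood, with a unique germ. So $S\times_{\fC}[C[n]/G_n]$ is glued from open subsets of $S$.
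\end{proof}

\subsection{Stability conditions}

Let $\fH$ be the relative Hilbert stack of $\fX\to\fC$. An object over $S$ is a map $S\to\fC$ together with a closed subscheme of $\fX\times_{\fC}S$ which is finite and locally free of degree $m$ over $S$. By construction,
\begin{equation}\label{eq:cartesian}
\fH\times_{\fC}[C[n]/G_n]=[\Hilb^m(X[n]/C[n])/G_n].
\end{equation}
The stacks of \cite[Section 5.3]{CT} are the following full substacks of $\fH$.

\begin{definition}
Consider an object of $\fH(S)$ whose geometric fibres are supported in the smooth loci of the corresponding fibres of $\fX$. It belongs to $\MLW$ if its geometric fibres have finite stabilisers under the torus action. It belongs to $\MSWS$ if, locally on $S$, it is pulled back from the stable locus of some $G_n$-linearised ample line bundle on some $\Hilb^m(X[n]/C[n])$.
\end{definition}

\section{The canonical moduli stack}\label{sec:canonical}

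We return to $n=2m$ and to the notation of Section \ref{sec:git}.

\subsection{Properness and Deligne--Mumford property}

\begin{proposition}\label{prop:iso}
The natural map $f\colon[H^s/G]\to\fH$ is an open immersion with image $\MLW$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:etale} and \eqref{eq:cartesian}, $f$ is representable and \'etale. An \'etale morphism whose geometric fibres have at most one point is an open immersion \cite[Th\'eor\`eme 17.9.1]{EGA}. By Proposition \ref{prop:stable}, it is therefore enough to show that a point of $\fH$ has exactly one sorted lift to $[H/G]$ if it is LW stable, and none otherwise.

Over $C^\circ$ there is one lift and one block, so every point is both sorted and LW stable. A point over $0$ is a subscheme $Z$ of the fibre of some $X[r]$ over the origin, where the blocks are $\{0\},\dots,\{r+1\}$. Its lifts correspond to the subsets $I=\{i_1<\dots<i_{r+1}\}$ of $\{1,\dots,n+1\}$. The blocks of such a lift meet $\{1,\dots,n\}$ in sets of sizes
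\[
d_0=i_1-1,\qquad d_j=i_{j+1}-i_j\quad(1\leq j\leq r),\qquad d_{r+1}=n+1-i_{r+1}.
\]
This gives a bijection between the lifts and the integer sequences $(d_0,\dots,d_{r+1})$ with
\[
d_0,d_{r+1}\geq0,\qquad d_1,\dots,d_r\geq1,\qquad\sum_jd_j=2m .
\]
A lift is sorted exactly when, for every $j$, the number of marks of $Z$ on the block $\{j\}$ is $d_j$. So there is at most one sorted lift. There is one if and only if all $2m$ marks lie on blocks and every inner block carries a mark. By Lemma \ref{lem:LW}, this is LW stability.
\end{proof}

\begin{corollary}\label{cor:proper}
The stack $\MLW$ is Deligne--Mumford and proper over $C$, and its coarse moduli space is projective over $C$.
\end{corollary}

\begin{proof}
We have $\MLW\cong[H^s/G]$ and $H^{ss}=H^s$. Since $k[t_1,\dots,t_{n+1}]^G=k[t]$, this is Theorem \ref{thm:HM}(2).
\end{proof}

\subsection{An isomorphism of stacks}

\begin{corollary}\label{cor:equal}
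The substacks $\MSWS$ and $\MLW$ of $\fH$ are equal.
\end{corollary}

\begin{proof}
GIT stable points have finite stabilisers, so $\MSWS\subset\MLW$. Conversely, by Proposition \ref{prop:iso}, every LW stable family is locally pulled back from the stable locus $H^s$ of $\cM$, and so it is SWS stable.
\end{proof}

Propositions \ref{prop:stable} and \ref{prop:iso}, together with Corollaries \ref{cor:proper} and \ref{cor:equal}, prove Theorems \ref{thm:main} and \ref{thm:git}.

\begin{thebibliography}{ACFW13}

\bibitem[ACFW13]{ACFW}
D.~Abramovich, C.~Cadman, B.~Fantechi and J.~Wise,
\emph{Expanded degenerations and pairs},
Comm. Algebra \textbf{41} (2013), 2346--2386.

\bibitem[EGA]{EGA}
A.~Grothendieck,
\emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, quatri\`eme partie},
Publ. Math. IH\'ES \textbf{32} (1967).

\bibitem[GHH15]{HM}
M.~G.~Gulbrandsen, L.~H.~Halle and K.~Hulek,
\emph{A relative Hilbert--Mumford criterion},
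Manuscripta Math. \textbf{148} (2015), 283--301.

\bibitem[GHH19]{GHH}
M.~G.~Gulbrandsen, L.~H.~Halle and K.~Hulek,
\emph{A GIT construction of degenerations of Hilbert schemes of points},
Doc. Math. \textbf{24} (2019), 421--472.

\bibitem[KM97]{KM}
S.~Keel and S.~Mori,
\emph{Quotients by groupoids},
Ann. of Math. \textbf{145} (1997), 193--213.

\bibitem[Li01]{Li}
J.~Li,
\emph{Stable morphisms to singular schemes and relative stable morphisms},
J. Differential Geom. \textbf{57} (2001), 509--578.

\bibitem[LW15]{LW}
J.~Li and B.~Wu,
\emph{Good degeneration of Quot-schemes and coherent systems},
Comm. Anal. Geom. \textbf{23} (2015), 841--921.

\bibitem[MFK94]{MFK}
D.~Mumford, J.~Fogarty and F.~Kirwan,
\emph{Geometric Invariant Theory},
third edition, Springer, 1994.

\bibitem[MR24]{MR}
D.~Maulik and D.~Ranganathan,
\emph{Logarithmic Donaldson--Thomas theory},
Forum Math. Pi \textbf{12} (2024), e9.

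\bibitem[ST25]{ST}
Q.~Shafi and C.~Tschanz,
\emph{From logarithmic Hilbert schemes to degenerations of hyperk\"ahler varieties},
arXiv:2512.21190.

\bibitem[Tsc23]{CT}
C.~Tschanz,
\emph{Expansions for Hilbert schemes of points on semistable degenerations},
arXiv:2310.08987.

\bibitem[Tsc24]{CT2}
C.~Tschanz,
\emph{Good models of Hilbert schemes of points over semistable degenerations},
arXiv:2402.10209.

\end{thebibliography}

\end{document}
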